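# Sharp bandwidth limits for passive cloaking beyond quasi-statics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassier and Milton proved a quantitative obstruction to broadband passive cloaking in the quasi-static approximation. We remove that approximation. Consider the full Maxwell equations and a dielectric ball of radius $a$, inside an arbitrary passive causal cloak that extends a distance $L$ each way along the direction of incidence. On a band of half-width $b$, the smallest possible maximum of the normalised forward scattering amplitude is comparable to $ba^4/(L+ba^2)$, at all frequencies. It is asymptotic to $\pi ba^4/(3L)$ as $L\to\infty$. We also bound the band-averaged extinction cross-section from below, and we prove the Cassier–Milton inequality itself at finite frequency, with an error that is uniform over nonmagnetic cloaks.

## 1. Previous results

We use units with $\varepsilon_0=\mu_0=1$ and write $k$ for the frequency. Cassier and Milton [1] proved that the quasi-static polarizability $\alpha$ of a passively cloaked dielectric, in any fixed direction, satisfies

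$$\max_{k_-\le k\le k_+}|k^2\alpha(k)|\ \ge\ \tfrac14(k_+^2-k_-^2)\,\alpha_0, \tag{1}$$

where $\alpha_0$ is the polarizability of the bare object. In 2026, Cassier, Milton and Welters [2] proved the analogous inequality for the Dirichlet-to-Neumann map. Both results allow arbitrary geometry and dispersion, and both are confined to quasi-statics.

Beyond quasi-statics the following was known; see [2, §1.1] and [3] for surveys.

- Pendry, Schurig and Smith [4] and Miller [5] observed that causality forbids perfect broadband cloaking. Craeye and Bhattacharya [6] estimated the bandwidth of particular two-dimensional cloaks from the time delay.
- Hashemi et al. [7] found a diameter–bandwidth limitation for transformation-based cloaks.
- Monticone and Alù [8] bounded the scattering integrated over the whole spectrum. They also gave finite-band bounds for planar and spherically symmetric objects.
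- Strekha et al. [9] computed finite-band bounds numerically. They observed linear growth with the bandwidth, followed by saturation.

To our knowledge, no explicit full-wave bound on a finite band was known for all passive cloaks, and the optimal performance was unknown.

## 2. Setting and new results

Write $x=(x_\perp,z)$, $r=|x_\perp|$ and $\eta=\operatorname{Im}k$. The Hermitian product $\langle\cdot,\cdot\rangle$ on $\mathbb C^6$ is linear in its first argument, and $\|\cdot\|_D$ is the $L^2(D)$ norm. A *Herglotz function* is holomorphic on $\mathbb C^+$ with nonnegative imaginary part. It is *symmetric* if $g(-\bar k)=-\overline{g(k)}$.

A **device** is a $6\times6$ susceptibility $\chi(x,k)$, vanishing for $x$ outside a bounded set, such that $k\mapsto\chi(\cdot,k)$ is holomorphic from $\mathbb C^+$ to $L^\infty$ and

$$\chi(x,-\bar k)=\overline{\chi(x,k)},\qquad \operatorname{Im}\langle k\chi(x,k)u,u\rangle\ge0\quad(u\in\mathbb C^6).$$

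These conditions express causality, reality and passivity. The medium may be lossy, magnetic, bianisotropic or nonreciprocal, and no coercivity is assumed at real frequencies. The cloaks of [1] are included, by the Phragmén–Lindelöf principle.

For $u=(E,H)$ put $\mathcal Au=(i\operatorname{curl}H,-i\operatorname{curl}E)$. Maxwell's equations are $\mathcal Au=k(I+\chi)u$. The operator $\mathcal A$ is self-adjoint on $L^2$. By passivity, $\mathcal A-k(I+\chi)$ therefore has a holomorphic inverse on $\mathbb C^+$, of norm at most $1/\eta$. An incident vacuum solution $u_0$ produces the field

$$u=u_0+u_s,\qquad u_s=(\mathcal A-k(I+\chi))^{-1}k\chi u_0 .$$

Take $u_0=e^{ikz}w_0$ with $w_0=(e_1,e_2)$, and define

$$h(k)=\int e^{-ikz}\langle k\chi u,w_0\rangle\,dx .$$

This is $4\pi/k$ times the co-polarised forward scattering amplitude. Thus $h/k$ is a full-wave counterpart of $\alpha$, and $\operatorname{Im}h$ is the extinction cross-section at real frequencies. The function $h$ is symmetric Herglotz (see [10], or Lemma 5). Its values at real frequencies are its boundary values, which exist almost everywhere.

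Fix a band $\mathcal I=(k_-,k_+)=(\kappa-b,\kappa+b)$ with $0<b<\kappa$. Fix $\varepsilon>1$ and $L\ge a$. Let $\mathcal D_L$ be the set of devices supported in $|z|\le L$ with $\chi=\operatorname{diag}((\varepsilon-1)I,0)$ on the ball $B_a$. Put

$$D=L+4a+\frac a{\varepsilon-1},\qquad \Phi(\eta)=\frac{\eta a^4}{12(D+\eta a^2)} .$$

**Theorem 1 (universal bound).** Every device in $\mathcal D_L$ satisfies $\operatorname{Im}h(k)\ge\Phi(\operatorname{Im}k)$ on $\mathbb C^+$, and

$$\operatorname*{ess\,sup}_{\mathcal I}|h|\ \ge\ \frac{ba^4}{31\,(D+ba^2)} .$$

Moreover $|h|>\Phi(b)/8$ on at least half of $\mathcal I$.

**Theorem 2 (optimality).** Let $\mathcal V_L=\inf_{\mathcal D_L}\operatorname{ess\,sup}_{\mathcal I}|h|$.

(a) For all $L\ge2a$ and all bands,
$$c_\varepsilon\frac{ba^4}{L+ba^2}\le\mathcal V_L\le C\frac{ba^4}{L+ba^2},$$
where $C$ is absolute and $c_\varepsilon>0$ depends only on $\varepsilon$.

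(b) $\displaystyle\lim_{L\to\infty}L\,\mathcal V_L=\frac\pi3\,ba^4$.

(c) The locally uniform limits on $\mathbb C^+$ of $Lh_L$, as $L\to\infty$ with $h_L$ coming from $\mathcal D_L$, are exactly the functions $\frac\pi3a^4g$ for which $g(k)-k$ is symmetric Herglotz.

Define the mean extinction cross-section by limiting absorption:

$$\bar\sigma=\lim_{\eta\downarrow0}\frac1{2b}\int_{\mathcal I}\operatorname{Im}h(t+i\eta)\,dt .$$

It is the ordinary mean whenever $h$ extends continuously to the closed band.

**Theorem 3 (extinction).** If a device in $\mathcal D_L$ is supported in $B_R$, then, with an absolute constant $c>0$,

$$\bar\sigma\ge c\,\frac{\Phi(b)^2}{R_*^2},\qquad R_*=R+\frac1\kappa\log\Big(e+\frac1{\kappa^3b\,\Phi(b)^2}\Big).$$

For example, if $D$ and $R$ are comparable to $a$ and $ba\ge1$, then $\bar\sigma\gtrsim a^2$. This is a diameter–bandwidth limitation, as in [7], for all passive cloaks.

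Theorems 1 and 3 cover any object containing $B_a$, since the rest of the object can be counted as part of the cloak. Their bounds on $\mathcal I$ use the object only at $k=\kappa+ib$. They therefore also hold for a dispersive object of scalar permittivity $\varepsilon_{\rm ob}$, with $\varepsilon=\operatorname{Im}(k\varepsilon_{\rm ob}(k))/b$ at that point. This number exceeds 1 for every passive $\varepsilon_{\rm ob}\not\equiv1$.

Finally, consider a nonmagnetic device $\chi=\operatorname{diag}(\chi_e,0)$ supported in $B_R$, with $\chi_e=(\varepsilon-1)I$ on a measurable set $O$. Illuminate it with the standing wave $(E_0,H_0)=(e_1\cos kz,\ ie_2\sin kz)$, and put

$$\alpha(k)=\int(\chi_eE)\cdot E_0\,dx,\qquad \alpha_0=\inf_{\nabla\varphi\in L^2}\Big\{(\varepsilon-1)\|e_1+\nabla\varphi\|_O^2+\|\nabla\varphi\|^2\Big\}.$$

Replacing $E_0$ by $e_1$ and $E$ by the quasi-static field gives exactly the polarizability of [1]. The number $\alpha_0$ is the one in (1).

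**Theorem 4 (inequality (1) at finite frequency).** For every such device,

$$\operatorname*{ess\,sup}_{\mathcal I}|k^2\alpha(k)|\ \ge\ \tfrac14(k_+^2-k_-^2)\,\big(\alpha_0-C_\varepsilon k_+R^4\big).$$

**Method.** We make the detour argument of [4, 5] quantitative by viewing $\operatorname{Im}h/\eta$ as the cost of carrying energy flux around the object. Eikonal subsolutions bound this cost from below, and divergence-free flows attain it. These are the two sides of the Benamou–Brenier formulation of optimal transport [11]. We also use complex frequencies as in [7], the domination of flux by energy density as in [12], and the composition method of [13].

## 3. Energy identities

Put $s(u)=\operatorname{Re}(E\times\bar H)$ and $A(\xi)u=(-\xi\times H,\ \xi\times E)$. For real $\xi$, the matrix $A(\xi)$ is real symmetric with norm $|\xi|$. We have

$$\mathcal A(\phi u)=\phi\mathcal Au-iA(\nabla\phi)u,\quad \langle A(\xi)u,u\rangle=2\xi\cdot s(u),\quad \operatorname{Im}\langle\mathcal Au,u\rangle=-\operatorname{div}s(u). \tag{2}$$

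The last identity holds in distributions whenever $u,\mathcal Au\in L^2_{\rm loc}$. The free resolvent is

$$(\mathcal A-k)^{-1}j=(\mathcal A+k+k^{-1}\nabla\operatorname{div})(G_k*j),\qquad G_k=\frac{e^{ik|x|}}{4\pi|x|}, \tag{3}$$

where $\nabla\operatorname{div}$ acts on each of the two 3-vectors.

Fix $k\in\mathbb C^+$. Set $w=e^{-ikz}u=w_0+v$ and $N=I-A(e_3)$. Then $N\ge0$, $Nw_0=0$, and

$$\mathcal Aw=(kN+k\chi)w. \tag{4}$$

Define
$$\rho=\langle Nw,w\rangle+\eta^{-1}\operatorname{Im}\langle k\chi w,w\rangle\ge0 .$$

**Lemma 5.** We have $\operatorname{div}s(w)=-\eta\rho$ and $\operatorname{Im}h=\eta\int\rho$. If the device is supported in $|z|\le Z$, then

$$\int_{z<-Z}\rho\ge\int_{z<-Z}|v|^2,\qquad \int_{z>Z}\rho=\int_{z>Z}e^{-2\eta(z-Z)}|v|^2. \tag{5}$$

*Proof.* The first identity follows from (2) and (4). Since $k\chi w=(\mathcal A-kN)v$, $w_0=w-v$ and $\langle Nv,v\rangle=\langle Nw,w\rangle$, we also have

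$$\operatorname{Im}\langle k\chi w,w_0\rangle=\eta\rho+\operatorname{div}s(v). \tag{6}$$

By (3), $u_s=O(e^{-\eta|x|}/|x|)$, so $v=O(e^{-\eta(|x|-z)}/|x|)$. Dominated convergence on the unit sphere gives $\int_{|x|=t}|v|^2\to0$ as $t\to\infty$. Integrating (6) over large balls now gives $\operatorname{Im}h=\eta\int\rho$.

In vacuum, $\operatorname{div}s(u_s)=-\eta|u_s|^2$ and $s(v)=e^{2\eta z}s(u_s)$. For $t<-Z$, integration over $z<t$ gives $\int_{z=t}s_3(v)\le0$. Since $\rho=|v|^2-2s_3(v)$ there, the first part of (5) follows.

For $t>Z$, integrate (6) and the identity for $u_s$ over $z>t$. This gives

$$\eta\int_{z>t}\rho=\int_{z=t}s_3(v)=\eta e^{2\eta t}\int_{z>t}|u_s|^2 .$$

Let $t\downarrow Z$. ∎

## 4. The lower bounds

Put $\omega(z)=1$ for $z<-L$ and $\omega(z)=e^{-2\eta(z-L)}$ for $z>L$. Put $\varepsilon(x)=\varepsilon$ on $B_a$ and $\varepsilon(x)=1$ elsewhere.

**Proposition 6.** Let $\phi$ be real, Lipschitz and compactly supported, with

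$$|e_3-\nabla\phi|^2\le\varepsilon(x)\quad(|z|<L),\qquad |\nabla\phi|\le\omega/2\quad(|z|>L).$$

Let $\phi_*=\sup_{|z|\ge L}\phi$. Then every device in $\mathcal D_L$ satisfies

$$\operatorname{Im}h(k)\ge\frac{\eta}{1+2\eta\phi_*}\int_{|z|>L}\Big(2\partial_z\phi-\frac{4|\nabla\phi|^2}{\omega}\Big). \tag{7}$$

*Proof.* Note that $\phi_*\ge0$. Replacing $\phi$ by $\min(\phi,\phi_*)$ preserves the hypotheses and the right side of (7), so we may assume $\phi\le\phi_*$. Testing $\operatorname{div}s(w)=-\eta\rho$ against $\phi$ gives

$$(1+2\eta\phi_*)\int\rho\ \ge\ \int(1+2\eta\phi)\rho=\int\big(\rho+2\nabla\phi\cdot s(w)\big).$$

Write $w=(w_E,w_H)$. In $|z|<L$, passivity shows that the last integrand is at least

$$\varepsilon(x)|w_E|^2+|w_H|^2-2|e_3-\nabla\phi|\,|w_E||w_H|\ge0 .$$

In $|z|>L$, use (5) to replace $\rho$ by $\omega|v|^2$ under the integral. Since $|w_0|=\sqrt2$ and $s(w_0)=e_3$,

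$$\omega|v|^2+\langle A(\nabla\phi)w,w\rangle\ge2\partial_z\phi-2\sqrt2|\nabla\phi||v|+\tfrac\omega2|v|^2\ge2\partial_z\phi-\frac{4|\nabla\phi|^2}\omega .\qquad∎$$

We use test functions $\phi=q^2f(z)$ with $q=(r_0-r)_+$, so that $\int q^2dx_\perp=\pi r_0^4/6$. On an interval where

$$f(z)=-\frac{\operatorname{sgn}z}{2\vartheta(|z|+m)},\qquad m>0,\quad\vartheta\ge1+\frac{r_0^2}{4m^2}, \tag{8}$$

we have $f'=2\vartheta f^2$, and hence

$$|e_3-\nabla\phi|^2=1-4q^2f^2\,(\vartheta-1-\vartheta^2q^2f^2)\le1 .$$

To pass to real frequencies we use the composition argument of [13], evaluated at a finite point.

**Lemma 7.** Let $H$ be Herglotz with $\operatorname{Im}H>0$. If $|H|\le M$ almost everywhere on a measurable set $S\subset\mathbb R$, then for all $k\in\mathbb C^+$,

$$\operatorname{Im}H(k)\int_S\frac{\eta\,dt}{|t-k|^2}\le4M .$$

*Proof.* Take $M'>M$, and let $\Theta(\lambda)$ be the angle subtended by $[-M',M']$ at $\lambda\in\mathbb C^+$. Then $\Theta(\lambda)\le2M'/\operatorname{Im}\lambda$, and $\Theta\ge\pi/2$ for $|\lambda|\le M'$. The function $\Theta\circ H$ is bounded, positive and harmonic, with boundary values at least $\pi/2$ on $S$. Apply the Poisson formula and let $M'\downarrow M$. ∎

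**Proof of Theorem 1.** Take $r_0=2a/\sqrt5$, $m=D-L$ and $\vartheta=2$. Define $f$ by (8) on $[-L,-r_0/2]$. Continue it linearly to zero at $z=-L-r_0$ and at $z=r_0/2$, and by zero beyond.

The cylinder $r<r_0$, $|z|<r_0/2$ lies in $B_a$. There, with $t=r_0/m\le\min(1,\varepsilon-1)$,

$$|e_3-\nabla\phi|^2\le(1+t/4)^2+t^2/4\le1+t\le\varepsilon .$$

For $z<-L$ we have $|\nabla\phi|^2\le5q^2/(16D^2)\le1/4$. So Proposition 6 applies, with $\phi_*=r_0^2/(4D)$. Since $D\ge5a$, the integral in (7) is at least

$$\frac{\pi r_0^4}{12D}\Big(1-\frac{5r_0}{2D}\Big)\ge\frac{\pi r_0^4}{24D}\ge\frac{a^4}{12D}.$$

This proves $\operatorname{Im}h\ge\Phi(\eta)$.

Now apply Lemma 7 at $k=\kappa+ib$. With $S=\mathcal I$ it gives $\operatorname{ess\,sup}_{\mathcal I}|h|\ge\frac\pi8\Phi(b)$, and $\pi/96>1/31$. With $S=\{t\in\mathcal I:|h(t)|\le M\}$ it gives $|S|\le8bM/\Phi(b)$. Taking $M=\Phi(b)/8$ proves the last claim. ∎

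**Lower bounds in Theorem 2.** The lower bound in (a) follows from Theorem 1.

For (b) and (c), fix $k$ and $r_0<a$, and let $z_0=(a^2-r_0^2)^{1/2}$. Fix a large $m$ and put $\vartheta=1+r_0^2/(4m^2)$. Define $f$ by (8) on $z_0\le|z|\le L$. Extend it linearly across $[-z_0,z_0]$, and linearly to zero at $|z|=L+a$.

For $|z|<z_0$, the gradient $\nabla\phi$ is supported in $\overline{B_a}$ and is $O(1/m)$. So the first hypothesis of Proposition 6 holds when $m$ is large. For $|z|>L$, both $\phi$ and $\nabla\phi$ are $O(1/L)$, and $\omega\ge e^{-2\eta a}$ on their support. Hence, for large $L$, (7) gives

$$\operatorname{Im}h(k)\ge\frac{\pi r_0^4\,\eta}{3\vartheta(L+m)}-O(L^{-2})$$

uniformly over $\mathcal D_L$. Let $L\to\infty$, then $m\to\infty$, then $r_0\uparrow a$:

$$\liminf_{L\to\infty}\ L\inf_{\mathcal D_L}\operatorname{Im}h(k)\ge\tfrac\pi3a^4\eta. \tag{9}$$

So every limit in (c) has the stated form.

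By symmetry, $|h|$ has the same supremum on $-\mathcal I$ as on $\mathcal I$. Lemma 7 with $S=\mathcal I\cup(-\mathcal I)$ and $k=i\eta$ gives

$$\operatorname*{ess\,sup}_{\mathcal I}|h|\ge\frac{b\eta\operatorname{Im}h(i\eta)}{\eta^2+k_+^2}.$$

Using (9) and letting $\eta\to\infty$, we obtain $\liminf L\mathcal V_L\ge\frac\pi3ba^4$. ∎

## 5. Cloaks that attain the bounds

We now complete the proof of Theorem 2. By scaling, take $a=1$.

### 5.1 A flow around the object

Fix $1<a_1<a_2<2$, $\ell\ge2$ and $0<\delta\le1$. Choose a smooth function $p$ with $p'>0$ and $p(r)\ge r$, such that

$$p(r)=r/\delta\quad(r\le\delta a_1),\qquad p(r)=r\quad(r\ge a_2),\qquad\int_0^2p'(r)^2\,r\,dr\le C,$$

with $C$ independent of $\delta$. One obtains it by rounding the corners of the piecewise linear interpolant. For $\delta=1$ take $p(r)=r$.

Let $T(y)=p(|y|)y/|y|$ on $\mathbb R^2$. Then $|T(y)-y|\le(a_2-|y|)_+$.

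Choose $\lambda\in C_c^\infty(-\ell,\ell)$ with $0\le\lambda\le1$, with $\lambda=1$ on $[-a_1,a_1]$, and with $\int\lambda'^2\le2/(\ell-a_2)$. Each map $T_z(y)=y+\lambda(z)(T(y)-y)$ is a diffeomorphism. At the point $(T_z(y),z)$ define

$$\theta=(\det DT_z(y))^{-1/2},\qquad U=\partial_zT_z(y),\qquad W=\theta\,(e_1-U_1e_3,\ e_2-U_2e_3).$$

The field $W$ is smooth, real and nowhere zero. It equals $\delta w_0$ on $B_{a_1}$, and it equals $w_0$ outside the *core* $\mathcal Z=\{r<2,\ |z|<\ell\}$.

We have $s(W)=\theta^2(U,1)$, so $\operatorname{div}s(W)=0$ by the continuity equation. As $W$ is real, $\langle\mathcal AW,W\rangle$ is purely imaginary, and (2) gives

$$\langle\mathcal AW,W\rangle=0. \tag{10}$$

Also $\langle NW,W\rangle=\theta^2|U|^2$, so

$$\Gamma:=\int\langle NW,W\rangle=\int\lambda'^2\,dz\int|T(y)-y|^2\,dy\le\frac{\pi a_2^4}{3(\ell-a_2)}. \tag{11}$$

### 5.2 The medium

Let $\Pi(x)$ be the orthogonal projection onto $W(x)$, and let $S=B_{a_1}\setminus B_1$. Let $g(k)-k$ be symmetric Herglotz. Let $\tau\ge0$ be a smooth compactly supported function such that

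$$\nu:=\langle(N+A(\nabla\tau))W,W\rangle/|W|^2$$

is nonnegative and vanishes on $S$. For example, $\tau=0$ is allowed.

On a bounded region containing $\mathcal Z$ and $\operatorname{supp}\tau$, with $B_1$ removed, define the cloak by

$$k\chi=\big[\nu\,(g(k)-k)+i\mathbf 1_S\big]\Pi+i\Lambda(x)(I-\Pi), \tag{12}$$

where $\Lambda$ is positive and bounded. Together with the object, this is a device.

Fix a smooth cutoff $\zeta$ equal to 0 on $B_1$ and to 1 outside $B_{a_1}$. Put $w'=\zeta e^{-i\bar k\tau}W$. Since $Nw_0=0$, we have $h=\int\langle(kN+k\chi)w,w_0\rangle$. Testing (4) against $w'-w_0\in C_c^\infty$ therefore gives

$$h=\int\langle w,F\rangle,\qquad F=\big((kN+k\chi)^*-\mathcal A\big)w'. \tag{13}$$

The field $F$ is supported in the cloak. By (2) and (10),

$$\Pi F=e^{-i\bar k\tau}\big[\bar g\,\nu W-i\delta\mathbf 1_S(\zeta-\partial_z\zeta)w_0\big]. \tag{14}$$

The component $(I-\Pi)F$ is independent of $\Lambda$ and $g$, and is bounded for bounded $k$. Finally, Lemma 5 gives

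$$|h|\ge\operatorname{Im}h\ge\int_{\rm cloak}\big(\nu\operatorname{Im}(g-k)+\mathbf 1_S\big)|\Pi w|^2+\Lambda|(I-\Pi)w|^2. \tag{15}$$

We will use the symmetric Herglotz function $\psi(k)=k-k_-k_+/k$, which maps $\mathcal I$ onto $(-2b,2b)$.

**Upper bound in Theorem 2(a).** Take $a_1=5/4$, $a_2=3/2$, $\ell=L$, $\tau=0$ and $g=\psi+2ib$. Let the cloak be $\mathcal Z\setminus B_1$, with constant $\Lambda$. The Cauchy–Schwarz inequality and (13)–(15) give

$$|h|^2\le|h|\Big(\frac{|g|^2}{2b}\Gamma+C\delta^2+\Lambda^{-1}\|(I-\Pi)F\|^2\Big).$$

Let $k$ tend to a point of $\mathcal I$, where $|g|^2\le8b^2$, and then let $\Lambda\to\infty$. We obtain $\mathcal V_L\le4b\Gamma+C\delta^2$.

Letting $\delta\to0$ gives $\mathcal V_L\le Cb/L$. Taking $\delta=1$, for which $\Gamma=0$, gives $\mathcal V_L\le C$. Together these prove (a). ∎

### 5.3 The sharp constant

We may assume that $L$ is a large even integer, since $\mathcal D_L$ increases with $L$. Take $\ell=L-1$. Define the tube, the coat and the front cap by

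$$\mathcal T=\{r<3,\ |z|<L\},\qquad\mathcal C=\mathcal T\setminus\overline{\mathcal Z},\qquad P=\mathcal T\cap\{z<-\ell\}.$$

On $\mathcal C$, the matrix $\Pi$ is the projection onto $w_0$. Write $v_\perp=(I-\Pi)v$ there.

Let $k$ range over a set $\mathcal K\subset\mathbb C^+$ on which $|k|$, $1/|k|$ and $|g|$ are bounded. In this subsection, constants may depend on $\mathcal K,g,a_1,a_2$, but not on $L$ or $\delta$.

**Lemma 8.** For every device supported in $\overline{\mathcal T}$,
$$\|v\|_P\le C\mathcal E,\qquad\text{where }\mathcal E=\|v_\perp\|_{\mathcal C}+\|\mathcal Av\|_{\mathcal C}.$$

*Proof.* Write $v=fw_0+v_\perp$ on $\mathcal C$. Then $-iA(\nabla f)w_0=\mathcal Av-\mathcal Av_\perp$, and the map $\xi\mapsto A(\xi)w_0$ is injective on $\mathbb C^3$.

Nečas's inequality [14] states that $\inf_{c\in\mathbb C}\|f-c\|_{Q}\le C_Q\|\nabla f\|_{H^{-1}(Q)}$ on a bounded connected Lipschitz domain $Q$. Apply it to the sets $Q_j=\mathcal C\cap\{|z-2j|<2\}$, $|j|\le L/2$. Up to translation, these belong to a fixed finite list. We obtain constants $c_j$ with

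$$\|v-c_jw_0\|_{Q_j}\le C\big(\|v_\perp\|_{Q_j}+\|\mathcal Av\|_{Q_j}\big).$$

Comparing on overlaps gives $\sum|c_{j+1}-c_j|^2\le C\mathcal E^2$. Hence the piecewise linear function $c(z)$ with $c(2j)=c_j$ satisfies

$$\|v-cw_0\|_{\mathcal C}+\|c'\|_{L^2(-L,L)}\le C\mathcal E .$$

Let $\zeta_1$ be a cutoff equal to 0 on $\mathcal Z$ and to 1 outside $\mathcal T$, with $|\nabla\zeta_1|\le C$. Put $\tilde v=\zeta_1v+(1-\zeta_1)cw_0$. Then

$$J:=(\mathcal A-kN)\tilde v=\zeta_1(\mathcal A-kN)v-iA(\nabla\zeta_1)(v-cw_0)-i(1-\zeta_1)c'w_0$$

is supported in $\overline{\mathcal T}$, and $\|J\|\le C\mathcal E$. Since $e^{ikz}\tilde v\in L^2$,

$$e^{ik(z+L)}\tilde v=(\mathcal A-k)^{-1}\big(e^{ik(z+L)}J\big).$$

The exponential has modulus at most 1 on $\mathcal T$ and at least $e^{-\eta}$ on $P$.

The operator (3) maps $L^2(\mathcal T)$ to $L^2(P)$ with norm bounded independently of $L$. For sources in $z<-L+2$, this is the interior $H^2$ estimate for convolution with $G_k$. For the remaining sources the kernel is $O(|x-y|^{-1})$, which is square integrable along the tube.

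Thus $\|\tilde v\|_P\le C\mathcal E$. Since $v-\tilde v=(1-\zeta_1)(v-cw_0)$, the lemma follows. ∎

**Upper bounds in Theorem 2(b) and (c).** Choose a smooth function $\gamma$ such that:

- $\gamma(z)=\int_z^\infty\lambda'^2$ for $z\ge-\ell$;
- $\gamma$ vanishes near $(-\infty,-L]$;
- $0\le\gamma'\le C/L$ on $(-L,-\ell)$.

Put
$$\tau(T_z(y),z)=\tfrac12\gamma(z)\,|T(y)-y|^2 .$$

For $z\ge-\ell$ we have $2s(W)\cdot\nabla\tau=-\theta^2|U|^2$, so $\nu=0$. On $P$ we have $\nu=\partial_z\tau\ge0$. Using the bound on $\int p'^2r\,dr$,

$$2\int_P\nu=\Gamma,\qquad\sup\tau+\sup\nu+\|\nabla\tau\|_P\le C/L .$$

Use (12) on $\mathcal T\setminus B_1$, with $\delta=1/L$ and with $\Lambda=1$ on the coat. On the core, take $\Lambda$ constant and so large that $\Lambda^{-1}\|(I-\Pi)F\|_{\mathcal Z}^2\le L^{-2}$ for $|k|\le L$.

By (14) and (15), the core contributes $O(L^{-1}|h|^{1/2})$ to (13). On $\mathcal C\setminus P$ we have $F=0$. On $P$,

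$$F=e^{-i\bar k\tau}\big(\bar kA(\nabla\tau)+\nu\,\overline{(g-k)}\big)w_0 .$$

Hence $\|F\|_P\le C/L$ and

$$\int_P\langle w_0,F\rangle=2g\int_Pe^{ik\tau}\nu=g\Gamma+O(L^{-2}).$$

It remains to control $\int_P\langle v,F\rangle$. On the coat, (15) gives $\|v_\perp\|_{\mathcal C}^2\le|h|$, and (4) gives $\mathcal Av=(kN+i)v_\perp+\nu(g-k)\Pi w$. By Lemma 8,

$$\|v\|_P\le C|h|^{1/2}+CL^{-1}(1+\|v\|_P).$$

For large $L$ the last term can be absorbed. Altogether $|h-g\Gamma|\le CL^{-1}|h|^{1/2}+CL^{-2}$. This first gives $|h|=O(1/L)$, and then

$$h=g\Gamma+O(L^{-3/2})\quad\text{uniformly on }\mathcal K .$$

We have $\int\lambda'^2\ge2/L$, and $|T(y)-y|\ge1-|y|$ for $|y|\ge\delta a_1$. With (11), this shows that all limit points of $L\Gamma$ lie in $[\pi/3,\ \pi a_2^4/3]$. Letting $a_2\downarrow1$ sufficiently slowly as $L\to\infty$, we obtain devices with $Lh_L\to\frac\pi3g$ uniformly on every such set $\mathcal K$. This proves (c).

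For (b), define $g$ by the inverse Joukowski map:

$$g+b^2/g=\psi(k),\qquad|g|>b .$$

Then $g$ is symmetric Herglotz, and so is $g-k=-k_-k_+/k-b^2/g$. Also $|g|=b$ on $\mathcal I$. Taking $\mathcal K=\mathcal I+i(0,1)$ gives $\limsup L\mathcal V_L\le\pi b/3$. Theorem 2 is proved. ∎

## 6. Extinction: proof of Theorem 3

A superdirective cloak could have a large forward amplitude while scattering little power. The next lemma limits this effect. All constants in this section are absolute.

**Lemma 9.** Let the device be supported in $B_R$, and let $k=t+i\eta$ with $0<\eta\le t/2$. For every integer $n\ge1$,

$$|h(k)|\le C\frac nt\sqrt{\operatorname{Im}h(k)}+C\frac{e^{CtR}}{t\eta}\,2^{-n}.$$

*Proof.* Let $\zeta$ be a cutoff equal to 0 on $B_R$ and to 1 outside $B_{2R}$, with $|\nabla\zeta|\le2/R$. Then

$$(\mathcal A-k(I+\chi))(u-\zeta u_0)=iA(\nabla\zeta)u_0 .$$

The resolvent bound gives $\|u_s\|\le C(R^{1/2}/\eta+R^{3/2})e^{2\eta R}$. So the source $j=(\mathcal A-k)(\zeta u_s)=-iA(\nabla\zeta)u_s$ satisfies

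$$\|j\|_{L^1}\le Q:=\frac{Ce^{CtR}}{t\eta}.$$

Take the Fourier transform in $x_\perp$. Put $\beta=(k^2-\xi\cdot\xi)^{1/2}$ with $\operatorname{Im}\beta>0$, and $\Xi=(\xi,\beta)$. For $z\ge Z=3R$, formula (3) gives

$$\hat u_s(\xi,z)=\frac{ie^{i\beta z}}{2\beta}\big(A(\Xi)+k-k^{-1}\Xi\Xi^{\mathsf T}\big)\int e^{-i\Xi\cdot y}j(y)\,dy .$$

Let $\Psi(\xi)=e^{-ikZ}\langle\hat u_s(\xi,Z),w_0\rangle$. It extends holomorphically to the polydisc $|\xi_1|,|\xi_2|\le t/2$, where $|\Psi|\le Q':=CQe^{CtR}$. The same formula holds with $k\chi u$ in place of $j$, and this gives $\Psi(0)=ih$.

On the real square $\Sigma=[-t/8,t/8]^2$ we have $\operatorname{Re}\beta\ge t/2$, so $\operatorname{Im}\beta=t\eta/\operatorname{Re}\beta\le2\eta$. Lemma 5 and Plancherel's theorem give

$$\operatorname{Im}h\ge\eta e^{2\eta Z}\int_{z>Z}|u_s|^2=\frac{e^{2\eta Z}}{4\pi^2}\int\frac{\eta\,|\hat u_s(\xi,Z)|^2}{2\operatorname{Im}\beta}\,d\xi\ge c\|\Psi\|_\Sigma^2 .$$

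Let $\Psi_n$ be the Taylor polynomial of $\Psi$ of degree less than $n$ in each variable. Cauchy's estimates give $|\Psi-\Psi_n|\le CQ'4^{-n}$ on $\Sigma$. The orthonormal Legendre polynomials on $[-1,1]$ are uniformly bounded at 0, so $|\Psi_n(0)|\le C(n/t)\|\Psi_n\|_\Sigma$. Therefore

$$|h|\le C(n/t)\|\Psi\|_\Sigma+CnQ'4^{-n}.\qquad∎$$

**Proof of Theorem 3.** Write $\Phi=\Phi(b)$ and use the Herglotz representation

$$h(k)=c_0+c_1k+\frac1\pi\int\Big(\frac1{x-k}-\frac x{1+x^2}\Big)d\mu(x).$$

Stieltjes inversion gives $\mu(\mathcal I)\le2b\bar\sigma$. Put

$$h_1(k)=\frac1\pi\int_{\mathcal I}\frac{d\mu(x)}{x-k},\qquad h_2=h-h_1,\qquad Y=\operatorname{Im}h_2(\kappa+ib).$$

Theorem 1 gives $\Phi\le Y+\bar\sigma$.

Let $k=t+i\eta$, where $t\in\mathcal I'=[\kappa-b/2,\kappa+b/2]$ and $0<\eta\le b/4$. For $x\notin\mathcal I$, the distances $|x-k|$ and $|x-\kappa-ib|$ are comparable, and $\operatorname{Re}(x-k)^{-2}\ge\frac35|x-k|^{-2}$. Hence

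$$\operatorname{Re}h_2'(k)\ge cY/b,\qquad\operatorname{Im}h_2(k)\le C\eta Y/b .$$

Since $\int_{\mathbb R}\operatorname{Im}h_1(t+i\eta)\,dt=\mu(\mathcal I)$, it follows that

$$\frac1b\int_{\mathcal I'}\operatorname{Im}h(t+i\eta)\,dt\le2\bar\sigma+C\eta Y/b. \tag{16}$$

Let $\theta(t)=\theta_0((t-\kappa)/b)$, where $\theta_0\ge0$ is a fixed smooth function with support in $[-\frac12,\frac12]$ and integral 1. The Cauchy transform of $\theta'$ is bounded by $C/b$, so $|\int h_1(t+i\eta)\theta'\,dt|\le C\bar\sigma$. Integration by parts gives

$$cY\le\Big|\int h_2(t+i\eta)\theta'\,dt\Big|\le C\bar\sigma+\frac Cb\int_{\mathcal I'}|h(t+i\eta)|\,dt .$$

Insert Lemma 9, and use Cauchy–Schwarz and (16). The resulting term $C(n/\kappa)(\eta Y/b)^{1/2}$ can be absorbed by Young's inequality. With $\Phi\le Y+\bar\sigma$, we obtain, for some $C_1\ge1$,

$$\Phi\le C_1\Big(\bar\sigma+\frac n\kappa\sqrt{\bar\sigma}+\frac{n^2\eta}{\kappa^2b}+\frac{e^{C_1\kappa R}\,2^{-n}}{\kappa\eta}\Big).$$

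Choose $n=\lceil C_2\kappa R_*\rceil$ with $C_2\ge1$, and $\eta=\kappa^2b\Phi/(4C_1n^2)$. Then $\eta\le b/4$, because $\Phi\le R^2$. The third term contributes $\Phi/4$. The fourth contributes at most $\Phi/4$ provided that

$$n^22^{-n}\le\frac{\kappa^3b\,\Phi^2e^{-C_1\kappa R}}{16C_1^2}.$$

By the definition of $R_*$, this holds for a sufficiently large absolute $C_2$. Thus $\Phi\le C(\bar\sigma+R_*\sqrt{\bar\sigma})$. Since $\Phi\le R_*^2$, the theorem follows. ∎

## 7. Proof of Theorem 4

Scale so that $R=1$. Constants may now depend on $\varepsilon$. Note that $\alpha_0\le(\varepsilon-1)|O|\le C$. We first prove

$$\operatorname{Im}(k\alpha(k))\ge\eta\,(\alpha_0-C|k|^2)\qquad(k\in\mathbb C^+,\ |k|\le1). \tag{17}$$

Put
$$J=k\chi_eE=i\operatorname{curl}H_s-kE_s,\qquad X^2=(\varepsilon-1)\|E\|_O^2+\|E_s\|^2,\qquad Y=\|H_s\|.$$

Since $(\mathcal A-k)u_s=(J,0)$, self-adjointness and passivity give

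$$\operatorname{Im}\int J\cdot\bar E_0=\operatorname{Im}\int J\cdot\bar E+\eta\|u_s\|^2\ge\eta(X^2+Y^2).$$

On $B_2$, the field $E_0-\bar E_0$ and its gradient are $O(\eta|k|)$. Multiply this field by a cutoff that is supported in $B_2$ and equals 1 on $B_1$, and integrate by parts. This gives

$$\Big|\int J\cdot(E_0-\bar E_0)\Big|\le C\eta\,(|k|Y+|k|^2X).$$

As $k\alpha=\int J\cdot E_0$, we obtain

$$\eta^{-1}\operatorname{Im}(k\alpha)\ge(1-|k|^2)X^2+Y^2-C|k|Y-C|k|^2. \tag{18}$$

Take the orthogonal Helmholtz decomposition $E_s=\nabla\varphi+E_T$. The device is nonmagnetic, so $\|\nabla E_T\|=\|\operatorname{curl}E_s\|=|k|Y$. Hardy's inequality gives $\|E_T\|_{B_1}\le2|k|Y$. Also $E_0-e_1=O(|k|^2)$ on $B_1$. Using $\varphi$ in the definition of $\alpha_0$ gives $\sqrt{\alpha_0}\le X+C(|k|Y+|k|^2)$. Hence

$$X^2\ge2X\sqrt{\alpha_0}-\alpha_0\ge\alpha_0-C(|k|Y+|k|^2).$$

Inserting this in (18) and minimising over $Y$ proves (17).

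Now put $K=\sqrt{k_+}$ and $\alpha_1=\alpha_0-CK^2$, with $C$ as in (17). We may assume that $K$ is small and $\alpha_1>0$, since otherwise the theorem is trivial for a large $C_\varepsilon$.

The map $\lambda=k/(1+k^2/K^2)$ sends $\mathbb C^+\cap\{|k|<K\}$ conformally onto $\mathbb C^+$. By (17), both $k$ and $k(\alpha-\alpha_1)$ are symmetric Herglotz functions of $\lambda$. Every symmetric Herglotz function has the form

$$H(\lambda)=c\lambda+\int\frac{\lambda\,d\mu(t)}{t^2-\lambda^2},\qquad c\ge0,\ \mu\ge0 .$$

So, as in [1], $\lambda H(\lambda)$ is a Herglotz function of $x=\lambda^2$. Therefore $V(x)=\lambda k\,\alpha(k)$ is Herglotz, and $\operatorname{Im}V\ge\alpha_1\operatorname{Im}(\lambda k)$. Since

$$\lambda k=\tfrac12K^2\Big(1-\sqrt{1-4x/K^2}\Big)=x+x^2/K^2+O(|x|^3/K^4),$$

we get $\operatorname{Im}V(iK^3)\ge\alpha_1K^3(1-CK^2)$.

The band $\mathcal I$ corresponds to an $x$-interval inside $[0,K^4]$, of length at least $(k_+^2-k_-^2)(1-CK^2)$. On it, $|V|\le|k^2\alpha|$. Lemma 7, applied to $V$ at $x=iK^3$, gives

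$$4\operatorname*{ess\,sup}_{\mathcal I}|k^2\alpha|\ge\alpha_1(k_+^2-k_-^2)(1-CK^2)\ge(k_+^2-k_-^2)(\alpha_0-Ck_+).$$

Undoing the scaling proves the theorem. ∎

## 8. Scope

The lower bounds hold for each direction of incidence and each linear polarisation, so they also constrain omnidirectional cloaks. The optimal cloaks of Section 5 are idealised bianisotropic media, designed for one incident wave. They show that, for a single incident wave, no positive lower bound on $\operatorname{ess\,sup}_{\mathcal I}|h|$ or on $\bar\sigma$ can be independent of the length of the cloak.

We do not determine the optimum among reciprocal cloaks, or among cloaks that must work for all directions at once. We also do not claim that Theorem 3 is sharp.
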